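# Nonlinear instability of electrostatic waves: mobile ions remove the scaling with growth rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Amplitude expansions for a weakly unstable wave in a multi-species Vlasov plasma predict $|E_k|\sim\gamma^{5/2}$, where $\gamma$ is the linear growth rate. Under the genericity condition of that prediction, we prove that arbitrarily small perturbations can produce a field bounded below *independently* of $\gamma$. The same bound holds for small $\gamma\le0$, so the plasma is nonlinearly unstable before it reaches the linear threshold. The perturbations are small in $L^1$, $L^\infty$ and $H^s$, for any given $s<3/2$. They come from exact solutions of the one-dimensional Vlasov–Poisson system that leave the equilibrium at $t=-\infty$ with a field growing like $|t|^{-2}$.

---

A basic question about a collisionless plasma near the onset of instability is how large a field can grow from a very small disturbance. Linear theory supplies a growth rate $\gamma$, but the amplitude is decided by the nonlinear response of the resonant particles. The answer is usually sought as a power of $\gamma$, which presumes that the field becomes small as the threshold is approached.

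For fixed ions the accepted power is the trapping scaling $\gamma^2$ [1,2]. Crawford and Jayaraman [3] found that mobile ions strengthen the singularities of the expansion on the unstable manifold, and they predicted $\gamma^{5/2}$. This case is now regarded as a separate class of Vlasov bifurcation [4]. Using matched asymptotics and computation, Balmforth and Kerswell [5] found that growth continues beyond this level. Independently, Dupree and coworkers argued, and saw in simulations, that phase-space holes can grow in a linearly stable electron–ion plasma [6]; see also [7]. These studies are the closest to ours, and their conclusions are formal or numerical.

On the rigorous side, linear instability implies nonlinear instability [8], but with no bound that is uniform as $\gamma\to0$. Near a linearly stable equilibrium, small analytic perturbations are Landau damped [9], while small steady waves exist in every $H^s$ neighborhood with $s<3/2$ [10].

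Here we prove that, at a generic multi-species threshold, no power of $\gamma$ bounds the response to small perturbations. We use a wave whose phase velocity differs from that of the marginal mode by a small fixed amount. The resonant cubic nonlinearity balances this detuning, and the wave grows algebraically for either sign of $\gamma$. We control the full nonlinear problem up to an amplitude that depends only on the detuning.

Consider finitely many species $j$, and scale the period to $2\pi$. In the variables of [3],
$$\partial_tF^{(j)}+v\,\partial_xF^{(j)}+\kappa_jE\,\partial_vF^{(j)}=0,\qquad \partial_xE=\sum_j\int F^{(j)}dv. \tag{1}$$
Here $F^{(j)}$ carries the sign of the charge, $\kappa_j$ is the charge-to-mass ratio ($-1$ for electrons), and $E=\sum_{k\ne0}E_ke^{ikx}$. A solution is a distribution that is constant along the characteristics of its own field. A hat denotes the transform $\int e^{-i\eta v}(\cdot)\,dv$. We fix $\nu>0$ and measure neutral homogeneous equilibria $F_0$ in the norm
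$$\sum_j\Big(\|e^{\nu|\eta|}\hat F_0^{(j)}\|_{L^2}+\|F_0^{(j)}\|_{W^{1,1}}\Big), \tag{2}$$
which admits Maxwellians and, for small $\nu$, Lorentzians. The dielectric function is
$$\epsilon_k(z)=1-\frac1{k^2}\int\frac{\sum_j\kappa_j\,\partial_vF_0^{(j)}}{v-z}\,dv\qquad(k\ge1,\ \operatorname{Im}z>0), \tag{3}$$
continued analytically across the real axis.

We call an equilibrium $F_c$ *critical* if the only root of the $\epsilon_k$ in $\operatorname{Im}z\ge0$ is a simple real root $v_p$ of $\epsilon_1$. For nearby equilibria this root moves to $z_0$, and $\gamma=\operatorname{Im}z_0$; they are linearly stable when $\gamma<0$. We call $F_c$ *generic* if
$$\sum_j\kappa_j^3\,\partial_vF_c^{(j)}(v_p)\ne0. \tag{4}$$
For electrons and one ion species, $\operatorname{Im}\epsilon_1(v_p)=0$ turns (4) into $\kappa_i(1-\kappa_i^2)\,\partial_vF_c^{(i)}(v_p)\neq0$. This is exactly the condition for the $\gamma^{5/2}$ scaling in [3].

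> **Theorem.** Let $F_c$ be critical and generic, and let $0\le\sigma<1/2$. There are a neighborhood of $F_c$ in the norm (2), a velocity $v_0$, and constants $T\ge1$ and $c,C>0$ with the following property. For every equilibrium $F_0$ in the neighborhood, (1) has a solution $F_0+f$ on $t\le-T$ such that
> $$\|f(t)\|_{L^1}+\|f(t)\|_{L^\infty}\le C|t|^{-1},\qquad\|f(t)\|_{H^{1+\sigma}}\le C|t|^{\sigma-1/2}, \tag{5}$$
> $$E_1(t)=\rho\,|t|^{-2-i\mu}e^{-iv_0t}\,[1+\theta(t)],\qquad|\theta(t)|\le\tfrac12|t|^{-1/16}, \tag{6}$$
> where $c\le\rho\le C$ and $-C\le\mu\le C$.
>
> Moreover, there are smooth area-preserving rearrangements of $F_0$, arbitrarily close to $F_0$ in the three norms in (5), whose evolution reaches $|E_1|\ge c/(4T^2)$.

The constants do not depend on the size or sign of $\gamma$.

We begin with the leading-order balance. Pass to the frame moving with velocity $v_0$, to be chosen below, and suppress the species label. Given a field $E$ and a function $\phi(v)$, let $f$ solve
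$$(\partial_t+v\partial_x+\kappa E\partial_v)f=-\kappa E\phi,\qquad f(-\infty)=0. \tag{7}$$
The physical choice is $\phi=F_0'$. We also use the constant slope $\phi=F_0'(0)$, and mark the resulting quantities with a superscript $0$. In Fourier variables,
$$(\partial_t-k\partial_\eta)\hat f_k=-\kappa E_k\hat\phi-i\kappa\eta P_k,\qquad P_k=\sum_\ell E_\ell\hat f_{k-\ell}. \tag{8}$$
The two sources generate the two parts of $f=f^L+f^N$, where $f^L$ is linear in $E$. Poisson's equation becomes
$$\mathcal L_kE_k=S_k,\qquad S_k(t)=-\sum_j\kappa\int_{-\infty}^t(t-s)P_k\big(s,k(t-s)\big)\,ds. \tag{9}$$
Here $\mathcal L_k$ is the identity plus convolution over the past with $K_k(\tau)=\tau\sum_j\kappa\hat F_0(k\tau)$. Its Laplace symbol is $\epsilon_k(iw/k)$. Negative $k$ are obtained by conjugation.

For a slowly varying amplitude $A=E_1$, we shall find that (9) reduces to
$$\epsilon_1(0)A=-2\pi i\,\Gamma N[A],\qquad N[A]=\iint_{0<a<b}a^2A(t-a)A(t-b)\bar A(t-a-b)\,da\,db, \tag{10}$$
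where $\Gamma=\sum_j\kappa^3F_0'(0)$. The integral $N$ is known from critical layers and from kinetic instabilities near threshold [11,12]. There it is balanced against $\dot A$, which gives chirped power laws of exponent $5/2$. We borrow that form of ansatz, but (10) selects the exponent $2$. Indeed $A=\rho|t|^{-2-i\mu}$ solves (10) if $\epsilon_1(0)=-2\pi i\Gamma\rho^2J(\mu)$, where
$$J(\mu)=\iint_{0<a<b}\frac{a^2\,da\,db}{[(1+a)(1+b)]^{2+i\mu}\,(1+a+b)^{2-i\mu}}. \tag{11}$$

To find the range of $\arg J$, substitute $\xi=a/(1+a)$ and $X=\xi b/(1+b)$. Then $J=\int_0^1(1-X)^{i\mu-2}Q(X)\,dX$, with
$$Q(X)=\int_X^{\sqrt X}(\xi-X)^2\frac{d\xi}{\xi}=\frac X2-2X^{3/2}+\frac32X^2-\frac12X^2\log X .$$
Expand $Q=\sum_{n\ge3}q_n(1-X)^n$. Since $Q'''=\frac34X^{-3/2}-X^{-1}$, we have $q_n<0$ for $n\ge4$. The value $Q(0)=0$ gives $\sum q_n=0$, and $Q'(0)=\frac12$ gives $\sum(n-3)|q_n|=\frac12$. Therefore
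$$J(\mu)=\frac1{2+i\mu}\sum_{n\ge4}\frac{(n-3)|q_n|}{n-1+i\mu}. \tag{12}$$
Both factors have positive real part. Thus $J$ never vanishes, $\arg J$ is continuous, and $\arg J\to\mp\pi$ as $\mu\to\pm\infty$.

We can now choose the frame. Put
$$\delta=|\epsilon_1(0)|^{1/2},\qquad\zeta=\frac{i\,\epsilon_1(0)}{2\pi\Gamma\delta^2}. \tag{13}$$
For $F_c$, the value $\epsilon_1(0)$ is to first order a nonzero multiple of $v_0-v_p$. For one of the two signs of $v_0-v_p$ we therefore have $|\arg\zeta|<3\pi/4$, with $\delta>0$ as small as we please. All constants below are uniform for $F_0$ near $F_c$ and $v_0$ near $v_p$. At the end we fix $v_0$ so that $\delta$ is small enough. We then shrink the neighborhood so that $|\arg\zeta|<3\pi/4$ persists and $\delta$ varies by less than a factor of two.

Beyond leading order the problem is scale invariant, so higher terms are smaller by powers of $\delta$ but do not decay faster. We estimate them on $t\le-T$, with $T=\delta^{-9}$, using
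$$\|U\|_p=\sup_{R\ge T}R^{p-1/2}\Big(\int_{-2R}^{-R}|U|^2dt\Big)^{1/2},\qquad[U]_p=\sup_{t\le-T}|t|^p|U(t)|. \tag{14}$$
Here $|U|$ is the modulus, or the $L^2$ norm in any remaining variables. We write $\|E\|_{p,m}$ when the $H^m_x$ norm is used instead. For $p>1/2$, extending the integral to $-\infty$ gives an equivalent norm. The Cauchy–Schwarz, Minkowski and Sobolev inequalities give, for $p+q>1$,
$$\begin{gathered}\int_{-\infty}^t|U||V|\,ds\le C_0|t|^{1-p-q}\|U\|_p\|V\|_q,\\ \Big\|\int_{-\infty}^tU(s)g(s,t-s)\,ds\Big\|_{p+q-1/2}\le C_0\|U\|_p\|g\|_q,\\ [U]^2_{(p+q)/2}\le C_0\|U\|_p\big(\|U\|_q+\|\dot U\|_{q+1}\big).\end{gathered} \tag{15}$$

Write a real field as $E=Ae^{ix}+cc+E^\perp$, where $\perp$ denotes the modes $|k|\ge2$. Set
$$\langle E\rangle_p=\|A\|_p+\delta^{-5/4}\|E^\perp\|_{p,3/4}. \tag{16}$$
The field is *admissible* if $\langle E\rangle_2+\|E\|_{2,2}\le M\delta$. It is *regular* if also $\langle\dot E\rangle_3\le M\delta$. The large constant $M$ is chosen before $\delta$. Constants $C$ may depend on $M$, constants $C_0$ may not, and neither depends on $\delta$.

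For a quantity $Z[E]$ with $Z[0]=0$, we write $Z=\mathcal O(\delta^n,q)$ if
$$\|Z[E]-Z[E']\|_{q+p-2}\le C\delta^{n-1}\langle E-E'\rangle_p\qquad(7/4\le p\le3) \tag{17}$$
for all admissible $E,E'$. We write $\mathcal O[\delta^n,q]$ if this holds with $[\,\cdot\,]$ on the left. Taking $E'=0$ gives $\|Z\|_q\le C\delta^n$. All our quantities commute with time translation. Taking $E'=E(\cdot-\tau)$, $p=3$ and $\tau\to0^+$ therefore gives $\|\dot Z\|_{q+1}\le C\delta^{n-1}\langle\dot E\rangle_3$.

The first step is to estimate $f$, for any $\phi$ that is bounded together with two derivatives. Let $\mathcal T$ integrate along the characteristics of (7) from $-\infty$, and let $\mathcal T_0$ do the same for free streaming. The flow preserves area, so $|\mathcal TG(t)|\le\int_{-\infty}^t|G|\,ds$. The computations in this step may be done with the field cut off before a large negative time, since the bounds are uniform in the cutoff.

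For $U(t,x)$ of zero mean, $\widehat{(\mathcal T_0U)}_k$ equals $2\pi|k|^{-1}U_k(t+\eta/k)$ when $\eta/k<0$, and vanishes otherwise. Hence
$$[\phi\mathcal T_0U]_{p-1/2}+[\partial_v(\phi\mathcal T_0U)]_{p-3/2}\le C_0\|U\|_{p,1/2}\qquad(p>3/2). \tag{18}$$
The same bound for $[\mathcal T(\phi U)]_{p-1/2}$ follows from
$$\mathcal T(\phi U)=\phi\mathcal T_0U-\kappa\mathcal T\big(E\,\partial_v(\phi\mathcal T_0U)\big). \tag{19}$$
Now $f=-\kappa\mathcal T(\phi E)$ and $f^L=-\kappa\phi\mathcal T_0E$, while
$$\partial_xf=-\kappa\mathcal T(\phi\,\partial_xE+\partial_xE\,\partial_vf),\qquad\partial_vf=-\mathcal T(\partial_xf+\kappa\phi'E).$$
These equations give $[\partial_xf]_{3/2}\le C\delta(1+[\partial_vf]_{1/2})$ and $[\partial_vf]_{1/2}\le C[\partial_xf]_{3/2}+C\delta$. Their Neumann series therefore converges, and
$$[f]_{3/2}+[\partial_xf]_{3/2}+[\partial_vf]_{1/2}\le C\delta. \tag{20}$$
By (18), $f^L$ obeys the same bound.

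The bound (20) also holds when the $L^2$ norm carries the Fourier weight $(1+k^2+\eta^2/t^2)^{\sigma/2}$. In that norm (18) holds for $p=2$ with $\|U\|_{2,1}$ on the right, because $\sigma<1/2$. Multiplication by $\phi$, by $\phi'$ and by functions in $H^1_x$ is bounded. For a transported function $g$, the quantity $|t||\partial_xg|+|\partial_vg|$ has logarithmic derivative at most $|\kappa t|\|\partial_xE\|_\infty$. By interpolation, transport from $s$ to $t$ has norm at most $C(s/t)^{\sigma(1+C\delta)}$. All the integrals above still converge once $\sigma(1+C\delta)<1/2$. This proves the second bound in (5) for admissible fields.

Differences between two fields, denoted by $\Delta$, satisfy
$$\Delta f^N=-\kappa\mathcal T\big(E\,\partial_v\Delta f^L+\Delta E\,\partial_vf[E']\big).$$
Using (18), (20) and $H^{3/4}_x\subset L^\infty_x$, we obtain
$$f=\mathcal O[\delta,\tfrac32],\qquad f^N=\mathcal O[\delta^2,\tfrac32],\qquad(f^L)^\perp=\mathcal O[\delta^{9/4},\tfrac32]. \tag{21}$$
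Only $\hat f^L_{\pm1}$ are of first order, and one of them is negligible for $\eta>0$. Indeed $\hat f_1^L=-\kappa\int_0^\infty A(t-\tau)\hat\phi(\eta+\tau)\,d\tau$ vanishes there if $\phi$ is constant. If $\phi=F_0'$, then (2) bounds the $L^2(\eta>0)$ norm of $\eta\hat f_1^L$ by $C|t|^{1/2-p}\|A\|_p$. Since $1/T\le\delta$, in both cases
$$\eta\hat f_1^L=\mathcal O[\delta^2,\tfrac12]\qquad\text{on }\eta>0. \tag{22}$$

The second step is to estimate $S$, one species at a time. Let $G=-\kappa E\partial_vf$, so that $\hat G_k=-i\kappa\eta P_k$. Equation (8) gives, for $\tau>0$,
$$ikS_k(t)=\hat f_k^N(t-\tau,k\tau)+\int_0^\tau\hat G_k(t-\tau',k\tau')\,d\tau'.$$
As in the proof of velocity averaging lemmas [13], we average over $0<\tau<L$ and apply Cauchy–Schwarz:
$$k^2\int_{-\infty}^{-R}|S_k|^2dt\le\frac2{|k|}\int_{-\infty}^{-R}\int_{|\eta|<|k|L}\Big(\frac{|\hat f_k^N|^2}L+L|\hat G_k|^2\Big)d\eta\,ds. \tag{23}$$
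The choice $L=R/|k|$, applied to differences, shows that $S=\mathcal O(\delta^2,2)$ in $H^1_x$; this uses (21) and $Ef=\mathcal O(\delta^2,\frac72)$. The choice $L=R/(\delta|k|)$, with (20) and $\|G\|_{5/2}\le C\delta^2$, gives $\|S\|_{2,2}\le C\delta^{3/2}$.

The harmonics are smaller in a weaker norm. Minkowski's inequality in (9) bounds the $L^2(t\le-R;H^{1/2}_x)$ norm of $S^\perp$ by
$$C\int_{-\infty}^{-R}\Big(\sum_{k\ge2}\int_0^{k|s|}\Big|\frac\eta kP_k\Big|^2d\eta\Big)^{1/2}ds.$$
Here $P_k=\widehat{(E^\perp f)}_k+A\hat f_{k-1}+\bar A\hat f_{k+1}$, and each term is at least of order $\delta^3$ by (21) and (22). Thus $S^\perp=\mathcal O(\delta^3,2)$ in $H^{1/2}_x$. Interpolating, we have
$$S^\perp=\mathcal O(\delta^{5/2},2)\ \text{ in }H_x^{3/4},\qquad\|S\|_{2,2}\le C\delta^{3/2}. \tag{24}$$

For $S_1$ we take all norms in $\eta$ over the sector $0<\eta<2|t|$. Characteristics of (8) with $k=0$ or $2$ stay in this sector when followed into the past. Put $I[U,g]=\int_{-\infty}^t(t-s)U(s)g(s,t-s)\,ds$. Then
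$$S_1=i\kappa^2\mathcal C_2[A,A,A]-\kappa\Big(\sum_{|\ell|\ge2}I[E_\ell,\hat f_{1-\ell}]+I[\bar A,\hat f_2]+I[A,g_0]\Big), \tag{25}$$
where
$$g_0=-i\kappa\int_{-\infty}^t\eta P_*\,ds,\qquad P_*=\widehat{(E^\perp f)}_0+A\hat f_{-1}^N+\bar A\hat f_1.$$
The cubic term, and a companion needed later, are
$$\begin{aligned}\mathcal C_n[A_1,A_2,A_3]&=\iint_{s'<s<t}(t-s)^nA_1(s)A_2(s')\,y(s',t-s)\,ds'ds,\\ \mathcal B_n[A_1,A_2,A_3]&=\int_{-\infty}^t(t-s)^nA_1(s)A_2(s)\,y(s,t-s)\,ds,\end{aligned} \tag{26}$$
where $y$ is $\hat f_{-1}^L$ computed from $A_3$. By (15) and (18), for $0\le n\le2$ and $7/4\le p_i\le3$,
$$\|\mathcal C_n\|_{p_1+p_2+p_3-n-2}+\|\mathcal B_n\|_{p_1+p_2+p_3-n-1}\le C_0\prod_i\|A_i\|_{p_i}. \tag{27}$$

By (21) and (22), both $\eta P_2$ and $\eta P_*$ are $\mathcal O(\delta^3,\frac52)$ in the sector. Integrating (8), we find that $\hat f_2$ and $g_0$ are $\mathcal O[\delta^{9/4},\frac32]$ there. We now apply (15), treating the sum over $\ell$ by Cauchy–Schwarz under the $s$-integral. The result is
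$$S_1=i\kappa^2\mathcal C_2[A,A,A]+\mathcal O(\delta^{13/4},2). \tag{28}$$
For constant slope, $y(s,\eta)=-2\pi\kappa\phi\bar A(s-\eta)$ when $\eta>0$. Summing over species gives
$$S_1^0=-2\pi i\,\Gamma N[A]+\mathcal O(\delta^{13/4},2), \tag{29}$$
which identifies the right side of (10).

The third step compares $S$ with $S^0$ for a regular field. Their difference corresponds to $\phi=F_0'-F_0'(0)$, for which $\phi/v\in L^2\cap L^\infty$. We use the identity
$$v\,\mathcal T_0E=\partial_x^{-1}E-\mathcal T_0\partial_x^{-1}\dot E$$
and its $v$-derivative. With $[E]_2\le C\delta$ and (18), they give $[f^L]_2+[\partial_vf^L]_{3/2}\le C\delta$. Then (19) gives $[f^N]_{5/2}\le C\delta^2$, and (23) with $L=R/|k|$ yields
$$\|S-S^0\|_{5/2,1}\le C\delta^2. \tag{30}$$

The fourth step solves the limiting problem $\epsilon_k(0)E_k=S_k^0$ exactly, with $E_k$ proportional to $|t|^{-2-ik\mu}$. For such a field and constant $\phi$, equation (7) implies
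$$f(t,x,v)=\Lambda f(\Lambda t,\,x+\mu\log\Lambda,\,v/\Lambda)\qquad(\Lambda\ge1).$$
Hence $S_k^0$ has the same time dependence as $E_k$.

Let $A=\delta r|t|^{-2-i\mu}$, with $(r,\mu)$ in a rectangle $[r_-,r_+]\times[-\mu_1,\mu_1]$. By (12) we can choose the rectangle, independently of $M$ and $\delta$, so that
$$\mp\arg J(\pm\mu_1)>\frac{7\pi}8,\qquad 0<2r_-^2\max|J|<|\zeta|<\tfrac12r_+^2\min|J|.$$
For $k\ge2$ we have $|\epsilon_k(0)|=|1+(\epsilon_1(0)-1)/k^2|\ge\frac12$. By (24), the equations for the harmonics define a contraction in $\|\cdot\|_{2,3/4}$ on the closed set of self-similar fields with $\|E^\perp\|_{2,3/4}\le\delta^{9/4}$ and $\|E^\perp\|_{2,2}\le\delta$. The case $p=7/4$ of (17) shows that the fixed point, and hence $S_1^0$, depends continuously on $(r,\mu)$.

By (29), the remaining equation is
$$r^2J(\mu)\,[1+O(\delta^{1/4})]=\zeta. \tag{31}$$
Take logarithms and subtract. The real part has opposite signs on the sides $r=r_\pm$, and the imaginary part has opposite signs on the sides $\mu=\pm\mu_1$. The Poincaré–Miranda theorem gives a solution. Call the resulting field $E_*$, with amplitude $A_*$. The derivative form of (24) gives $\delta^{-5/4}\|\dot E_*^\perp\|_{3,3/4}\le C\delta^{1/4}\langle\dot E_*\rangle_3<\infty$, and so
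$$\langle E_*\rangle_2+\|E_*\|_{2,2}+\langle\dot E_*\rangle_3\le C_0\delta. \tag{32}$$

The fifth step provides uniformity in $\gamma$. The symbol of $\mathcal L_1$ vanishes at the marginal mode, and inverting it will cost one time derivative. We recover this derivative from the nonlinearity. Precisely, if $\phi=F_0'$, $E$ is regular and $\|A-A_*\|_2\le\delta^2$, we claim that
$$\|\dot S_1\|_3+\|\ddot S_1\|_4\le C_0\delta^3+C\delta^{13/4}. \tag{33}$$

Consider first a term $I[U,g]$ in (25), where $U$ has mode number $\ell\ne0$ and $g$ has mode number $m=1-\ell$. Set $\chi=(\partial_s-m\partial_\eta)g$ and $\psi=\eta\chi-mg$. Integration by parts along the line $\eta=t-s$ gives
$$\ell\dot I=\int_{-\infty}^t(\dot U\eta g+U\psi)\,ds,\qquad\ell\ddot I=\int_{-\infty}^t\big[\dot U(g+\eta\partial_\eta g+\psi)+U\dot\psi\big]\,ds,$$
with integrands evaluated on that line. Since $|m/\ell|\le2$, (15) bounds $\|\ddot I\|_4$ by $C(\|U\|_2+\|\dot U\|_3)$ times
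$$\|g\|_{3/2}+\|\dot g\|_{5/2}+\|\eta\chi\|_{3/2}+\|\eta\dot\chi\|_{5/2}+\|\eta\partial_\eta g\|_{3/2}. \tag{34}$$
By (8) and the second step, the first four terms are at most $C\delta$ for the vector $(\hat f_m)_{m\ne0}$. They are at most $C\delta^{9/4}$ for $\hat f_2$ and $g_0$. When $m\ne0$ the fifth term obeys the same bound, because $m\eta\partial_\eta g=\eta\dot g-\eta\chi$.

This last identity also bounds the fifth term by $C\delta^2$ for $g=\hat f_{-1}^N$ and for $g=\hat f_1$. For the latter we use (22) and $\|A\eta\hat\phi\|_{3/2}\le C\delta T^{-1/2}$. Inserting these bounds in
$$\eta\partial_\eta g_0=g_0-i\kappa\int_{-\infty}^t\eta^2\partial_\eta P_*\,ds$$
bounds the fifth term for $g_0$ by $C\delta^{9/4}$. Summing over $\ell$ as before, we see that the terms $I$ contribute at most $C\delta^{13/4}$ to (33).

For the cubic term we use $(\partial_s+\partial_\eta)y=-\kappa\bar A_3\hat\phi$. Let a superscript $(i)$ mean that $A_i$ is replaced by $\dot A_i$. For $n\ge1$, differentiation and integration by parts in (26) give
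$$\begin{gathered}\dot{\mathcal C}_n=\mathcal C_n^{(1)}+\mathcal B_n\simeq\mathcal C_n^{(2)}+n\mathcal C_{n-1}-\mathcal B_n\simeq-\mathcal C_n^{(3)}+n\mathcal C_{n-1},\\ 2\dot{\mathcal B}_n\simeq\mathcal B_n^{(1)}+\mathcal B_n^{(2)}+n\mathcal B_{n-1}.\end{gathered} \tag{35}$$
The sign $\simeq$ omits convolutions of $\eta^n\hat\phi$ with $A_1\int_{-\infty}^sA_2\bar A_3$ or with $A_1A_2\bar A_3$. These terms vanish for constant $\phi$.

We can now differentiate $\mathcal C_2$ twice while leaving any chosen $A_i$ undifferentiated, and differentiating the others at most once. To spare $A_1$ or $A_2$, use the third form of $\dot{\mathcal C}_n$ and then the second or first, respectively. To spare $A_3$, use the first form, and then the second form together with the identity for $\dot{\mathcal B}_n$. Take each $A_i$ to be $A_*$ or $A-A_*$. The omitted terms that arise have $\|\cdot\|_5\le C\delta^3$, so (27) gives
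$$\|\dot{\mathcal C}_2\|_3+\|\ddot{\mathcal C}_2\|_4\le C_0\|A_i\|_2\prod_{l\ne i}\big(\|A_l\|_2+\|\dot A_l\|_3\big)+\frac{C\delta^3}T\qquad(i=1,2,3).$$
The term with three factors $A_*$ is at most $C_0\delta^3+C\delta^4$. Every other term has a factor $A-A_*$ that we can spare, and is at most $C\delta^4$. This proves (33).

The sixth step inverts the linear operators. We use two forms of the Paley–Wiener theorem [14].

- On the half-line, suppose $\int_0^\infty(1+\tau)|K|\,d\tau<\infty$ and the symbol of $1+K*$ has no zero in $\operatorname{Re}w\ge0$. Then $1+K*$ has an inverse of the same form.
- On the line, suppose $K$ is an integrable matrix and the symbol of $1+K*$ is invertible at all real frequencies. Then $1+K*$ has an inverse of the same form.

In both cases the inverse is stable under small changes of $K$. The first form applies to $\mathcal L_k$ for $k\ge2$, uniformly in $k$ because $\int(1+\tau)|K_k|\le C_0/k^2$. So $\mathcal L^{-1}$, acting on the harmonics, is bounded in each $\|\cdot\|_{p,m}$ with $p>1/2$, and
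$$\|(\mathcal L^{-1}-\epsilon(0)^{-1})U\|_{3,m}\le C_0\|\dot U\|_{3,m}. \tag{36}$$

For $k=1$, let $\lambda$ be the eigenvalue in the moving frame, so that $\operatorname{Re}\lambda=\gamma$. Factor the symbol as $\epsilon_1(iw)=e(w)(w-\lambda)/(w+1)$. The function $e$ is the symbol of an operator $\mathcal E$, equal to the identity plus convolution with
$$K_1(\tau)-(1+\lambda)\int_\tau^\infty K_1(u)e^{-\lambda(u-\tau)}du.$$
Since $F_c$ is critical, $\mathcal E$ is uniformly invertible and satisfies the analogue of (36). In particular $|\lambda|$ is comparable to $\delta^2$.

Given $U$, define
$$V=\int_{t_*}^te^{\lambda(t-s)}\ddot U\,ds,\qquad B=-\frac U\lambda+\frac{V-\dot U}{\lambda^2},\qquad\mathcal GU=\mathcal E^{-1}(\dot B+B).$$
Here $t_*=-\infty$ if $\gamma\le0$, and $t_*=-\max(T,1/\gamma)$ otherwise. Then $\dot B=\lambda B+U=(V-\dot U)/\lambda$, and hence $\mathcal L_1\mathcal GU=U$.

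We have $[V]_3\le C_0\|\ddot U\|_4$ for every $\gamma$. For $t>t_*$ this holds because the exponential has modulus at most $\exp(1)$. For $t<t_*$, the range $s<t/2$ contributes $C_0|t|^{-3}\|\ddot U\|_4$. The rest contributes $C_0e^{-\gamma|t|/2}\gamma^3\|\ddot U\|_4$, which obeys the same bound. Using $\dot B+B=U+(1+\lambda)B=-U/\lambda+(1+1/\lambda)\dot B$, we conclude that
$$\delta^2\|\partial_t\mathcal GU\|_3+\delta^4\|\mathcal GU-U/\epsilon_1(0)\|_3\le C_0\big(\|\dot U\|_3+\|\ddot U\|_4\big). \tag{37}$$

We must also invert the linearization of (10). Let $\mathcal K$ be $J(\mu)^{-1}$ times the real-linear derivative of $N$ at $|t|^{-2-i\mu}$. In each of its three terms, (35) lets a time derivative fall on a power-law factor. Therefore
$$\|\partial_t\mathcal KU\|_3\le C_0\|U\|_2. \tag{38}$$
Write $U=|t|^{-2-i\mu}u(\log|t|)$. By (11), $\mathcal K$ acts on $(\operatorname{Re}u,\operatorname{Im}u)$ as $\int_0^\infty k_\mu(\tau')u(\tau+\tau')\,d\tau'$. The matrix $k_\mu$ is integrable and depends continuously on $\mu$ in $L^1$. The function $\det(1-\int k_\mu e^{-w\tau}d\tau)$ is holomorphic in $\operatorname{Re}w>0$ and tends to $1$ at infinity. It therefore has no zero on some line $\operatorname{Re}w=\beta$ with $\frac18\le\beta\le\frac14$.

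The norm $\|U\|_{2+\beta}$ is equivalent to the uniformly local $L^2$ norm of $e^{\beta\tau}u$. Extend data by zero to $\tau<\log T$, invert on the line, and restrict. Since $\mathcal K$ involves only the past, this gives a right inverse $\mathcal R$ of $1-\mathcal K$ with
$$\|\mathcal RU\|_{2+\beta}\le C_0\|U\|_{2+\beta}. \tag{39}$$
The constant is uniform, because $[-\mu_1,\mu_1]$ is covered by finitely many intervals on each of which one $\beta$ serves. No stability property of the self-similar solution is required.

The last step is a fixed point argument. Let $\Omega$ be the set of fields with
$$\langle E-E_*\rangle_{2+\beta}\le\delta^2,\qquad\langle\dot E\rangle_3\le M\delta,\qquad\|E^\perp\|_{2,2}\le\delta. \tag{40}$$
By (32), for large $M$ it contains $E_*$ and consists of regular fields. It is convex. It is compact in $\langle\cdot\rangle_2$, by Rellich's theorem on bounded time intervals and because $\beta>0$. Define a map $E\mapsto\tilde E$ by
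$$\tilde E^\perp=\mathcal L^{-1}S^\perp[E],\qquad\tilde A=A_*+\mathcal RY,\qquad Y=\mathcal GS_1[E]-A_*-\mathcal K(A-A_*). \tag{41}$$

Our choice of $T$ gives $\|U\|_{2+\beta}\le\delta^{9/4}\|U\|_{5/2}$ and $\|U\|_{2+\beta}\le\delta^{27/4}\|U\|_3$. For the harmonics,
$$\tilde E^\perp-E_*^\perp=\big(\mathcal L^{-1}-\epsilon(0)^{-1}\big)S^\perp+\epsilon(0)^{-1}(S-S^0)^\perp+\epsilon(0)^{-1}\big(S^0[E]-S^0[E_*]\big)^\perp.$$
By (36), (30) and (24), this is at most $C\delta^{7/2}$ in $\|\cdot\|_{2+\beta,3/4}$. Similarly,
$$Y=\Big(\mathcal G-\frac1{\epsilon_1(0)}\Big)S_1+\frac{S_1-S_1^0}{\epsilon_1(0)}+\Big[\frac{S_1^0[E]-S_1^0[E_*]}{\epsilon_1(0)}-\mathcal K(A-A_*)\Big].$$
In $\|\cdot\|_{2+\beta}$, the first term is at most $C\delta^{23/4}$ by (33) and (37), and the second is at most $C\delta^{9/4}$ by (30). In the bracket, the errors in (29) and (31) each contribute $C\delta^{1/4}\delta^2$. The terms of $N$ of higher order in $A-A_*$ contribute $C\delta^3$ by (27). Hence
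$$\langle\tilde E-E_*\rangle_{2+\beta}\le C\delta^{9/4}.$$

For the time derivative, (41) implies $\tilde A=\mathcal GS_1+\mathcal K(\tilde A-A)$. Then (33), (37), (38) and (24) give
$$\langle\partial_t\tilde E\rangle_3\le C_0\delta+C\delta^{5/4},\qquad\|\tilde E^\perp\|_{2,2}\le C\delta^{3/2}.$$
Choose $M>2C_0$ and then $\delta$ small. The map now sends $\Omega$ into itself.

The map is also continuous. If $E_n\to E$ in $\Omega$, then $S[E_n]\to S[E]$ in $\|\cdot\|_{2,1}$. The derivatives in (33) converge weakly, with uniform decay at $-\infty$. The images thus converge as distributions, and hence in the compact set $\Omega$. Schauder's theorem gives a fixed point. It satisfies $A=\mathcal GS_1$, and so solves (9).

The corresponding distribution is $F=F_0(v+h)$ with $h=-\kappa\mathcal TE$, and it solves (1). The first bound in (5) follows from $f=-\kappa\mathcal T(F_0'E)$ and $\int_{-\infty}^t\|E\|_\infty ds\le C\delta/|t|$. The second was proved after (20). By (15) and (40),
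$$|A-A_*|\le C\delta^{3/2}|t|^{-2-\beta/2}.$$
Returning to the original frame gives (6) with $\rho=\delta r$. Since $\delta$ varies by less than a factor of two over the neighborhood, a single $T$ serves for all $F_0$.

It remains to produce smooth initial data. Fix $t_0<-T$. Approximate $E$ on $t<t_0$, in $L^1_tL^\infty_x$, by smooth admissible fields that vanish in the distant past. Each carries $F_0$ to a smooth rearrangement $F_n$ that obeys (5) at time $t_0$. Continue $F_n$ after $t_0$ as a solution of (1), which exists globally in one dimension. On both time ranges,
$$\frac d{dt}\|F_n-F\|_{L^1}\le C\|E_n-E\|_\infty\|\partial_vF\|_{L^1}.$$
The last factor is bounded, because $\partial_vF=F_0'(v+h)(1+\partial_vh)$, the flow preserves area, and (20) applies to $h$ with $\phi=1$. After $t_0$, Poisson's equation gives $\|E_n-E\|_\infty\le C\|F_n-F\|_{L^1}$. By Gronwall's inequality, $E_n(-T)\to E(-T)$ uniformly. Taking $t_0$ large and negative, and then $n$ large, completes the proof. ∎

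The construction requires (4), and it gives no information in the three exceptional cases identified in [3]: fixed ions, real eigenvalues of reflection-symmetric equilibria, and electron–positron plasmas. In each of these $\Gamma$ vanishes at $v_p$. The balance (10) would then need an amplitude $\rho$ that is not small.

The hypotheses can be checked by hand for a Lorentzian ion-acoustic equilibrium, at any mass ratio $m=m_e/m_i\in(0,1)$. Take $\kappa_i=m$, $u=\sqrt3(1+\sqrt m)$ and
$$F_0^{(e)}=-\frac{n/\pi}{(v-u)^2+1},\qquad F_0^{(i)}=\frac{n\sqrt m/\pi}{v^2+m}.$$
Then $\epsilon_k=1-nD(z)/k^2$, where
$$D(z)=(z-u+i)^{-2}+(z/\sqrt m+i)^{-2}.$$
For real $\xi$ we have $\operatorname{Re}(\xi+i)^{-2}\le\frac18$, with equality only at $\xi=\pm\sqrt3$. By the maximum principle, $\operatorname{Re}D\le\frac14$ in the closed upper half-plane, with equality only at $v_p=\sqrt{3m}$. At that point
$$D=\tfrac14,\qquad D'=\tfrac i4(1+m^{-1/2}),\qquad\partial_vF_0^{(i)}\ne0.$$
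So $n=4$ is critical and generic, and to first order $\gamma=(n-4)/[4(1+m^{-1/2})]$. For every $n$ close to $4$, including the linearly stable values $n<4$, the field can reach the same fixed level from arbitrarily small perturbations.

With mobile ions, then, the linear threshold is generically not the boundary of nonlinear stability, and $\gamma$ does not limit the field that small perturbations can produce. Our level is only a lower bound, and we do not determine where the growth ends. The solutions we construct do not lie on the unstable manifold studied in [3], so they do not settle the fate of a pure eigenmode. It also remains to find how far below threshold the instability extends.
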